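\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{computation}[theorem]{Computation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Coloring arithmetic graphs: a shorter proof]{A shorter proof of the obstructions to coloring arithmetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Two positive integers are adjacent in the arithmetic graph $B_n$ if their
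ratio is a ratio of distinct integers from $1$ to $n$. Wang and Wang proved
that $\chi(B_{205})=206$, $\chi(B_{208})=208$ and
$212\le\chi(B_{211})\le213$, and that $\chi(B_n)=n$ first fails at $195$ or
$205$. We give a shorter proof. A direct argument, valid for every product
of two distinct primes, extracts a pair of homomorphisms from an arbitrary
optimal coloring, without first constructing a periodic tiling. Two
determinant estimates then bound the orders of these homomorphisms. Three of
the four computer searches previously used at $205$ become unnecessary. The
outcome of the fourth is quoted and is not reproved.
\end{abstract}
\maketitle

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$. The \emph{arithmetic graph} $B_n$ is the graph on
$\N=\{1,2,\ldots\}$ in which distinct $a,b$ are adjacent when
\[
 \max(a,b)\le n\gcd(a,b).
\]
Its edges are the pairs contained in a \emph{cascade} $\{r,2r,\ldots,nr\}$.
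Hence $\chi(B_n)\ge n$, and a proper $n$-coloring uses each color exactly
once on each cascade.

The clique number of $B_n$ is $n$, by the theorem of Balasubramanian and
Soundararajan~\cite{BS} on Graham's problem. The equality $\chi(B_n)=n$ was
conjectured by Bosek et al.~\cite{Bosek}. It goes back to a question of Pach
and is also called the Rainbow Cascades Conjecture; see~\cite{CCP,Gryt}.
The usual optimal colorings come from \emph{logarithms}, that is, bijections
$h$ from $[n]$ to an abelian group with $h(ab)=h(a)+h(b)$ for $ab\le n$.
Extending the computations of Forcade and Pollington~\cite{FP}, Blackburn and
McKee~\cite[\S\S5.1, 9.3]{BM} found that logarithms with values in
$\Z_n=\Z/n\Z$ exist for all $n\le204$ other than $195$, and that none exists
for $n=195,205,208,211$. Wang and Wang~\cite{WW} disproved the conjecture
with the following result.

\begin{theorem}[Wang and Wang]\label{thm:main}
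We have
\[
 \chi(B_{205})=206,\qquad \chi(B_{208})=208,\qquad
 212\le\chi(B_{211})\le213.
\]
The least $n$ for which $\chi(B_n)>n$ belongs to $\{195,205\}$, and
$195\le\chi(B_{195})\le196$.
\end{theorem}

The hard part is the lower bound at $205=5\cdot41$. In~\cite{WW}, a long case
analysis of character values yields three partial periods. An argument on an
invariant probability space turns these into a periodic tiling, and a study
of box tilings reduces its finite quotient to two families. Four computer
searches enter that proof.

We dispense with the case analysis, the periodic tiling and the boxes. Our
starting point is a comparison of denominators that~\cite[Lemma~4.5]{WW}
makes in finite groups. We observe that it can be made for the original
coloring, because the projections it needs are polynomials in finite
averaging operators. The two families then appear at once. As
in~\cite[Lemma~4.7]{WW}, we control them through the torsion of a quotient
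group, but we bound this torsion by hand. Hadamard's inequality suffices for
one family. For the other, Freiman's lemma and a determinant estimate replace
two enumerations.

In one respect the proof falls short of being independent of~\cite{WW}.
Besides the results of~\cite{BM} stated above, it uses the outcome of one
exhaustive search from~\cite{WW}, given below as
Computation~\ref{comp:search}. We have neither rerun this search nor found an
argument that replaces it. No other statement of~\cite{WW} is assumed. The
explicit logarithms for the upper bounds are also due to Wang and Wang, and
are reproduced here so that they can be checked.

Section~\ref{sec:characters} associates characters with a coloring.
Section~\ref{sec:prime} deduces the bound at $211$, and Section~\ref{sec:205}
treats $205$. Section~\ref{sec:208} verifies the coloring at $208$ and
finishes the proof of Theorem~\ref{thm:main}. Open questions are in
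Section~\ref{sec:conclusion}, and the weights of the logarithms are in
Appendix~\ref{app:weights}.

\section{Colorings, logarithms and characters}\label{sec:characters}
Fix $n\ge2$, and let $G$ be the multiplicative group of rationals generated
by the primes at most $n$. It is free abelian of finite rank. A logarithm is
the same thing as a homomorphism from $G$ to an abelian group of order $n$
that is injective on $[n]$.

\begin{lemma}[Logarithms give colorings]\label{lem:log}
Let $h$ be a homomorphism from $G$ to an abelian group of order $n$. Suppose
that $h$ is injective on the set obtained from $[n]$ by removing the primes
greater than $n/2$. Then $\chi(B_n)=n$.
\end{lemma}
\begin{proof}
A removed prime divides no other member of $[n]$. Reassigning the unused
values to these primes therefore makes $h$ a logarithm. Extend $h$ to $\N$ by
sending the primes above $n$ to zero. Adjacent vertices have the form $ra,rb$
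with distinct $a,b\in[n]$, and $h(ra)-h(rb)=h(a)-h(b)\ne0$.
\end{proof}

Suppose now that $B_n$ has a proper $n$-coloring, and let $f_0$ be the
indicator of one color. For each $x\in G$, the number $x(n!)^j$ is an integer
when $j$ is large. A pointwise limit of $x\mapsto f_0(x(n!)^j)$ along a
subsequence is thus a function $f:G\to\{0,1\}$ with
\begin{equation}\label{eq:tiling}
 \sum_{m\in[n]}f(xm)=1\qquad(x\in G).
\end{equation}
This is the tiling formulation of~\cite{Bosek,CCP}.

Let $\T$ be the unit circle and $\mu_s\subset\T$ the group of $s$th roots of
unity. A \emph{character} is a homomorphism $z:G\to\T$. For $a\in G$ let
$U_aF(x)=F(xa)$, and for a finite sum $P=\sum c_aU_a$ put
$P(z)=\sum c_az(a)$. Define
\[
 S_k=\sum_{m\in[n]}U_{m^k},\qquad
 Z=\{z:S_k(z)=0\text{ for all integers }k\text{ coprime to }n\}.
\]
Fix a translation-invariant mean $\E$ on the bounded functions on $G$.
Equation~\eqref{eq:tiling} gives $\E f=1/n$. Hence $g=f-1/n$ satisfies
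$\E g=0$ and $\E g^2=1/n-1/n^2>0$.

The next lemma is standard. Its first step is the dilation argument
of~\cite{Tijdeman,Szegedy,HK}.

\begin{lemma}[Spectral measure]\label{lem:spectral}
There is a finite positive measure $\sigma$ on $Z$ such that
\begin{equation}\label{eq:spectral}
 \E|Pg|^2=\int_Z|P(z)|^2\,d\sigma(z)
\end{equation}
for every finite sum $P=\sum c_aU_a$. In particular, $Z$ is nonempty.
\end{lemma}
\begin{proof}
Suppose that $S_kf=1$, and let $\ell\nmid n$ be prime. Then
$S_{k\ell}f\equiv S_k^\ell f=n^{\ell-1}\equiv1\pmod\ell$, so
$S_{k\ell}f\ge1$. Since $S_1S_{k\ell}f=S_{k\ell}1=n$, equality holds
everywhere. By induction, $S_kf=1$ and $S_kg=0$ for all $k\ge1$ coprime
to $n$.

The function $a\mapsto\E(g\,U_ag)$ is positive definite. Bochner's theorem
provides a measure $\sigma$ on the group of all characters that
satisfies~\eqref{eq:spectral}. Taking $P=S_k$, and noting that
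$S_{-k}(z)=\overline{S_k(z)}$, we see that $\sigma$ is carried by $Z$. Its
total mass is $\E g^2>0$.
\end{proof}

For $z\in Z$ and $y\in\T$, let $N_z(y)$ be the number of $m\in[n]$ with
$z(m)=y$. The Fourier coefficients of this finitely supported function are
$\sum_yN_z(y)y^k=S_k(z)$.

\section{The prime case and the bound at 211}\label{sec:prime}
The following is a case of Szegedy's theorem~\cite{Szegedy} on tiles of prime
size; see also~\cite{HK,WW}.

\begin{proposition}\label{prop:prime}
If $n$ is prime and $\chi(B_n)=n$, there is a logarithm with values in $\Z_n$.
\end{proposition}
\begin{proof}
Take $z\in Z$ and $\alpha\in\mu_n$. The $k$th Fourier coefficient of
$N_z(\alpha y)-N_z(y)$ is $(\alpha^{-k}-1)S_k(z)$, which vanishes for every
$k$. Thus $N_z$ is invariant under $\mu_n$. As $z(1)=1$, the character $z$
maps $[n]$ bijectively onto $\mu_n\cong\Z_n$.
\end{proof}

\begin{corollary}\label{cor:211}
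We have $212\le\chi(B_{211})\le213$.
\end{corollary}
\begin{proof}
There is no logarithm with values in $\Z_{211}$ by~\cite{BM}, which gives the
lower bound. For the upper bound, $B_{211}$ is a subgraph of $B_{213}$, and
Lemma~\ref{lem:log} applies to the weights for $213$ in
Appendix~\ref{app:weights}.
\end{proof}

\section{The obstruction at 205}\label{sec:205}

\begin{theorem}\label{thm:205}
We have $\chi(B_{205})=206$.
\end{theorem}

We first state the finite input. We then show that a $205$-coloring gives a
structured partition of $[205]$ into blocks of size $41$ or $5$, and that
either kind of partition contradicts this input.

\subsection{The finite input}

\begin{computation}[{\cite[Lemma~4.2(i)]{WW}}]\label{comp:search}
Let $n=205$. There are no homomorphisms $v:G\to\Z_{41}$ and $y:G\to\mu_{125}$
such that $y$ maps each of the $41$ fibers of $v$ on $[205]$ bijectively onto
a coset of $\mu_5$.
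\end{computation}

This is decided by backtracking. The eight powers of $2$ in $[205]$ cannot
share a fiber, so automorphisms of the two targets reduce to $v(2)=1$ and
$y(2)=e^{2\pi iu/125}$ with $u\in\{0,1,5,25\}$. For each further prime $r$,
one tries all values of $(v(r),y(r))$. A branch is abandoned when two
distinct $m,m'\le205$ with known values have $v(m)=v(m')$ and
$y(m/m')\notin\mu_5\setminus\{1\}$. According to~\cite{WW}, whose ancillary
files include the programs, the four choices of $u$ leave $60\,964$, $592$,
$1\,012$ and $47\,018$ branches after the prime $13$, and none can be
completed.

When $y$ takes values in $\mu_5$, the statement says that there is no
logarithm for $n=205$, as found earlier in~\cite{BM}.

\subsection{From a coloring to a linear pattern}
In this subsection $n=pq$, where $p<q$ are arbitrary primes. Let
$\ell\in\{p,q\}$. Given a partition of $[n]$ into \emph{blocks} of size
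$\ell$, let $D\le G$ be generated by the ratios of members of a common block.
An \emph{$\ell$-pattern} $(D,\eta)$ is such a partition together with a
homomorphism $\eta:D\to\mu_\ell$ for which
\[
 \eta(m/m')\ne1\qquad\text{whenever }m\ne m'\text{ lie in one block}.
\]
There are finitely many patterns. A character \emph{fits} $(D,\eta)$ if its
restriction to $D$ is $\eta$. A pattern is \emph{linear} if its blocks are
the fibers on $[n]$ of a homomorphism from $G$ to a group of order $n/\ell$.

The next lemma is a form of the classical decomposition of vanishing sums
into regular polygons~\cite{deBruijn,LL}; compare~\cite[\S4.3]{WW}
and~\cite[\S2]{TZ}.

\begin{lemma}[Polygons]\label{lem:polygons}
Every $z\in Z$ fits a $p$-pattern or a $q$-pattern.
\end{lemma}
\begin{proof}
For $\alpha\in\mu_p$ and $\beta\in\mu_q$, the product
$(\alpha^{-k}-1)(\beta^{-k}-1)S_k(z)$ vanishes for every $k$. Hence $N=N_z$
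satisfies
\[
 N(y)+N(\alpha\beta y)=N(\alpha y)+N(\beta y).
\]
If $N(y)>0$, then $N$ is positive throughout $y\mu_p$ or throughout $y\mu_q$,
since otherwise the right side could be made zero. Subtracting the indicator
of that coset preserves the identity. Repeating this, we write $N$ as a sum
of indicators of $i$ cosets of $\mu_p$ and $j$ cosets of $\mu_q$. The equation
$ip+jq=pq$ forces $i=0$ or $j=0$. So, for one of the primes $\ell$, we can
split $[n]$ into blocks that $z$ maps bijectively onto cosets of $\mu_\ell$.
Take $\eta=z|_D$.
\end{proof}

\begin{proposition}[Linear patterns]\label{prop:linear}
If $\chi(B_{pq})=pq$, then a linear $p$-pattern or a linear $q$-pattern exists.
\end{proposition}
\begin{proof}
Suppose that no pattern is linear.

\smallskip\noindent\emph{Comparing two patterns.}
Let $(D,\eta)$ be a $p$-pattern and $(D',\eta')$ a $q$-pattern. We claim that
$\eta$ is nontrivial on $D\cap D'$. If not, a $p$-block and a $q$-block share
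at most one element, and hence exactly one, since there are $pq$ pairs of
blocks. Let $B$ be the $p$-block containing $1$. Every $m\in[n]$ lies in the
same $q$-block as some $b\in B$, and $m=b\cdot(m/b)\in DD'$. Thus $DD'=G$, and
\[
 v(dd')=\eta(d)\qquad(d\in D,\ d'\in D')
\]
is a well-defined homomorphism $G\to\mu_p$. It is constant on the $q$-blocks
and injective on $B$, which meets all of them. So the $q$-pattern is linear,
a contradiction. By symmetry, $\eta'$ is also nontrivial on $D\cap D'$.

\smallskip\noindent\emph{Two operators.}
Let $\pi=(D,\eta)$ be a $p$-pattern. Let $\pi'=(D',\eta')$ be either a
$q$-pattern or the pair $(G,1)$, which only the trivial character fits.
Choose $x\in D\cap D'$ with $\eta(x)\ne1$. Replacing $x$ by $x^q$, we also
have $\eta'(x)=1$. The average
\[
 A_{\pi,\pi'}=\frac1p\sum_{j=0}^{p-1}U_{x^j}
\]
takes the value $0$ at characters fitting $\pi$ and the value $1$ at
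characters fitting $\pi'$. Therefore
\[
 P=\prod_\pi\Bigl(1-\prod_{\pi'}(1-A_{\pi,\pi'})\Bigr)
\]
is $0$ at every character fitting a $p$-pattern. It is $1$ at every character
fitting a $q$-pattern and at the trivial character. Its coefficients lie in
$\Z[1/p]$. Exchanging $p$ and $q$ gives a corresponding operator $R$ with
coefficients in $\Z[1/q]$. Both operators fix constants. By
Lemma~\ref{lem:polygons}, we have $P(z)\in\{0,1\}$ and $P(z)+R(z)=1$ for all
$z\in Z$.

\smallskip\noindent\emph{Comparing denominators.}
By~\eqref{eq:spectral}, the function
\[
 (P+R-1)g=Pf+Rf-f-\frac1{pq}
\]
has mean square zero. It takes finitely many values, so it vanishes outside a
set of mean zero. Where it vanishes, $pPf$ lies in $\Z[1/p]\cap\Z[1/q]=\Z$,
and $Pf\ne0$ because $1/(pq)\notin\Z[1/q]$. Hence $|Pf|\ge1/p$ there.
Using~\eqref{eq:spectral} once more,
\[
 \frac1{p^2}\le\E(Pf)^2=\E(Pg)^2+\frac1{n^2}
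 \le\E g^2+\frac1{n^2}=\frac1{pq}.
\]
This contradicts $p<q$.
\end{proof}

It remains to extend $\eta$ to a character of small order.

\begin{lemma}[Extension]\label{lem:extension}
Let $(D,\eta)$ be an $\ell$-pattern and let $a\ge1$. If $G/D$ has no element
of order $\ell^a$, then $\eta$ extends to a homomorphism $G\to\mu_{\ell^a}$.
\end{lemma}
\begin{proof}
Let $H$ be the group of $\ell^a$th powers in $G$. If $x^{\ell^a}\in D$, then
$x^{\ell^{a-1}}\in D$ by hypothesis, so $\eta(x^{\ell^a})=1$. Thus $\eta$
induces a character of $DH/H$. This extends to the finite group $G/H$, which
has exponent $\ell^a$.
\end{proof}

\subsection{Blocks of size 41}
For the rest of the section, $n=205$.

\begin{lemma}\label{lem:41}
For a linear $41$-pattern, $G/D$ has no element of order $41$.
\end{lemma}
\begin{proof}
Let the blocks be the fibers of $v:G\to\Z_5$. Consider the abelian group with
generators $F_1,\ldots,F_4$ and relations
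\[
 F_{v(a)}+F_{v(b)}=F_{v(ab)}\qquad(ab\le205),
\]
where $F_0=0$. Sending each prime $r$ to $F_{v(r)}$ sends each $m\le205$ to
$F_{v(m)}$, and so defines a homomorphism from $G/D$ to this group. It has an
inverse, which takes $F_j$ to the common class of the block $j$.

Each nontrivial relation has nonzero coefficients $(1,1,-1)$, $(1,1)$ or
$(2,-1)$, and so has Euclidean length at most $\sqrt5$. By Hadamard's
inequality, every minor of the relation matrix has absolute value at most
$(\sqrt5)^4=25$. The order of the torsion subgroup divides a nonzero minor,
and $25<41$.
\end{proof}

\subsection{Blocks of size 5}
Fix a linear $5$-pattern $(D,\eta)$ whose blocks are the fibers of
$v:G\to\Z_{41}$. There are eight powers of $2$ in $[205]$, so $v(2)\ne0$. We
rescale $v$ to make $v(2)=1$. For $x=a/b$ in lowest terms, define its height
and its norm by
\[
 \hgt(x)=\max(a,b),\qquad \|x\|=\log\hgt(x)/\log205.
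\]
The definition of a pattern gives
\begin{equation}\label{eq:small}
 x\ne1,\quad v(x)=0,\quad \hgt(x)\le205
 \qquad\Longrightarrow\qquad x\in D,\quad\eta(x)\ne1.
\end{equation}

Let $G_0\cong\Z^6$ be generated by the primes at most $13$. As in~\cite{WW},
call $[205]\cap G_0$ the \emph{core}, and call the rest of $[205]$ the
\emph{tail}. A tail number is a prime at least $17$ times an integer at most
$12$. Let $D_0$ be generated by the ratios of core numbers in a common block,
and let $C\subset\Z_{41}$ be the image of the core under $v$. Put
\[
 e=14-|v([14])|,\qquad t=6-\operatorname{rank}D_0,\qquad \nu=41-|C|.
\]
We shall bound the torsion of $G/D$ by the determinant of six elements of
$L=G_0\cap\ker v$. The next three lemmas control their norms in terms of $e$,
$t$ and $\nu$. Set $\kappa_0=1$ and $\kappa_j=\|\lfloor14/j\rfloor\|$ for
$1\le j\le4$, so that
\[
 \kappa_1=0.495\ldots,\quad \kappa_2=0.365\ldots,\quad
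 \kappa_3=0.260\ldots,\quad \kappa_4=0.206\ldots.
\]

\begin{lemma}[Short relations]\label{lem:short}
We have $e\le4$. Moreover, $D_0$ contains $6-t$ independent elements whose
norms have product at most $\kappa_e$.
\end{lemma}
\begin{proof}
The generators of $D_0$ have norm at most one. It therefore suffices to find
any independent subset of $D_0$ with the stated bound, and we may assume
$e\ge1$. Call $x$ \emph{short} if $x>1$, $v(x)=0$ and $\hgt(x)\le14$. Short
elements lie in $D_0$ and have height at least $3$. Exactly $e$ members of
$[14]$ are not least in their blocks, and each is divisible by the height of
a short element.

If $\alpha\ne\beta$ are short, then~\eqref{eq:small} applies to $\alpha\beta$
and $\alpha/\beta$, so $\eta(\beta)\ne\eta(\alpha)^{\pm1}$. Both values lie
in $\mu_5\setminus\{1\}$. Hence $\eta(\beta)=\eta(\alpha)^{\pm2}$, and there
are at most two short elements. Let $\alpha$ be one of least height $a$. If
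there is no other, or the other is $\alpha^2$, then $e\le14/a$. This gives
$e\le4$ and $\|\alpha\|\le\kappa_e$.

Otherwise there is a second short element $\beta\ne\alpha^2$, of height
$b\ge a$. One of $\beta\alpha^{\pm2}$ is a nontrivial element of $\ker\eta$,
so $a^2b>205$ by~\eqref{eq:small}. Thus $a\ge5$, or $a=4$ and $b\ge13$. In
either case
\[
 e\le\lfloor14/a\rfloor+\lfloor14/b\rfloor\le4.
\]
If $e\le2$, then $\|\alpha\|\|\beta\|\le\kappa_1^2<\kappa_2\le\kappa_e$. If
$e\ge3$, then $a\le7$ and
$\|\alpha\|\|\beta\|\le\kappa_2\kappa_1<\kappa_4\le\kappa_e$. Finally,
$\alpha$ and $\beta$ are independent. If they were not, both would be powers
of some $\gamma>1$, with exponents at most $3$. Then $\gamma$ would be short,
forcing $\gamma=\alpha$ and $\beta=\alpha^2$.
\end{proof}

Freiman's lemma~\cite[Lemma~5.13]{TV} states that a finite subset $A$ of a
real vector space, of affine dimension at least $t\ge1$, satisfies
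$|A+A|\ge(t+1)|A|-t(t+1)/2$.

\begin{lemma}[Size of the core image]\label{lem:freiman}
If $t\ge1$, then $\nu\le41-(t+1)(14-e)+t(t+1)/2$.
\end{lemma}
\begin{proof}
Choose a surjective homomorphism $\psi:G_0\to\Z^t$ that kills $D_0$. Let
$A\subset\Z^t\times\Z_{41}$ be the image of $[14]$ under $(\psi,v)$. On the
core, $v$ determines $\psi$. Since the core contains all products of two
members of $[14]$, we have $|A|=14-e$ and $|A+A|\le|C|$.

Replace each fiber of $A$ over $\Z^t$ by an interval $\{0,1,\ldots\}$ of
integers of the same size, obtaining $A^*\subset\Z^{t+1}$. By the
Cauchy--Davenport theorem, nonempty subsets of $\Z_{41}$ of sizes $i,j\le14$
have at least $i+j-1$ sums. Hence $|A^*+A^*|\le|A+A|$. The set $\psi([14])$
contains $0$ and generates $\Z^t$, so $A^*$ has dimension at least $t$. Apply
Freiman's lemma to $A^*$.
\end{proof}

\begin{lemma}[Long relations]\label{lem:cycles}
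Put $\lambda=\|205\cdot11\cdot2^\nu\|$. In each of the groups $L$ and
$D\cap G_0$, the elements of norm at most $\lambda$ generate a subgroup of
finite index.
\end{lemma}
\begin{proof}
For $j\in C$ choose a core number $m_j$ with $v(m_j)=j$. For $j\notin C$ put
$m_j=1$.

\smallskip\noindent\emph{The group $L$.}
For $j\in C$, let $j+\delta$ be the next element of $C$ in cyclic order, so
that $1\le\delta\le\nu+1$. The elements $2^\delta m_j/m_{j+\delta}$ belong to
$L$, have norm at most $\lambda$, and have product $2^{41}$. Modulo these
elements and $D_0$, every core number is a power of $2$. The quotient of
$G_0$ by them and $D_0$ is therefore finite.

\smallskip\noindent\emph{Generators for $D\cap G_0$.}
Form a directed multigraph on $\Z_{41}$. For every tail number $m$ and prime
$r$ with $rm\le205$, draw an edge from $i=v(m)$ to $j=v(rm)$. Give it the
\emph{label} $r\le11$ and the \emph{weight} $rm_i/m_j$. Then identify all
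vertices of $C$. The weight of a walk is the product of its edge weights,
inverted for edges traversed backwards. Let $K\le G_0$ be generated by $D_0$
and the weights of closed walks. We claim that $K=D\cap G_0$.

The numbers $m_j$ with $j\notin C$ cancel along a closed walk, so we may
compute its weight with each $m_j$ taken from the block $j$. Every factor
then lies in $D$, and so $K\subset D$. Conversely, closed walks have trivial
weight modulo $K$. Hence there is a map $\theta:\Z_{41}\to G_0/K$ with
$\theta(j)=m_j$ on $C$ and $\theta(j)=r\theta(i)$ for each edge $i\to j$
labeled $r$. Extend the projection $G_0\to G_0/K$ to $G$ by sending each
prime $s\ge17$ to $\theta(v(s))$. This homomorphism sends every $m\le205$ to
$\theta(v(m))$. It therefore kills $D$, which proves the claim.

\smallskip\noindent\emph{Their norms.}
Call the components formed by the edges labeled $2$ \emph{rows}. Choose a
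spanning forest that contains a spanning tree of each row. The weights of its
fundamental cycles generate $K$ together with $D_0$. Such a weight is a
product of labels and their inverses, multiplied by a ratio of two core
numbers if the cycle passes through $C$. It suffices to show that, in either
orientation of the cycle, the labels traversed forwards have product at most
$11\cdot2^\nu$.

If all the labels are $2$, this holds because the graph has $\nu+1$ vertices.
Otherwise the cycle consists of paths in distinct rows, each followed by an
edge with an odd label. If the row containing $C$ has $h$ other vertices, its
path and the following edge contribute at most $11\cdot2^h$. Any other row is
an interval $\{i,\ldots,i+h-1\}$, since $v(2)=1$. A path in it ending at
$i+u$ contributes at most $2^u$. Suppose that the next edge is traversed
forwards and arises from $m$ and $r$. Then $2^{h-u}m>205$, as otherwise the
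edges at $m,2m,\ldots$ would continue the row to $i+h$. Thus $r<2^{h-u}$, and
the row contributes at most $2^h$ in all. The numbers $h$ have sum at most
$\nu$, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:5}
For a linear $5$-pattern, $G/D$ has no element of order $125$.
\end{lemma}
\begin{proof}
Suppose that $x$ has order $125$ modulo $D$. The group $G/(DG_0)$ is free
abelian, because it is generated by the primes $s\ge17$ subject only to
relations $s=s'$ and $s=1$. We may thus take $x\in G_0$. Then $x\in L$, since
$125v(x)=0$.

Start with the $6-t$ elements from Lemma~\ref{lem:short}. By
Lemma~\ref{lem:cycles}, we can add elements of norm at most $\lambda$ to
obtain first a maximal independent subset $x_1,\ldots,x_k$ of $D\cap G_0$,
and then an independent subset $x_1,\ldots,x_6$ of $L$. Let $X$ be the group
generated by these six elements. Since $x$ depends on $x_1,\ldots,x_k$, any
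power of $x$ lying in $X$ lies in $\langle x_1,\ldots,x_k\rangle\subset D$.
Hence $[L:X]\ge125$, and
\begin{equation}\label{eq:lower}
 [G_0:X]\ge41\cdot125=5125.
\end{equation}

This index is the absolute value of the determinant of the matrix whose rows
are the exponent vectors of the $x_i$. Multiply the column of the prime $r$
by $\log r$, and divide the $i$th row by $\log\hgt(x_i)$. In each row the
positive entries now have sum at most $1$, and the negative entries have sum
at least $-1$. So each row is a convex combination of differences $b-b'$,
where each of $b,b'$ is zero or a standard basis vector of $\R^6$. A matrix
with such differences as rows is a submatrix of the incidence matrix of a
directed graph, and has determinant $0$ or $\pm1$. By multilinearity,
\begin{equation}\label{eq:upper}
 [G_0:X]\le\frac{(\log205)^6}{\log2\log3\log5\log7\log11\log13}
 \prod_{i=1}^6\|x_i\|<1551\,\kappa_e\lambda^t.
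\end{equation}

If $t=0$, then $\kappa_e\lambda^t\le1$. For $t\ge1$, insert the bound of
Lemma~\ref{lem:freiman} into $\lambda<1.451+0.1303\nu$. The table shows the
resulting upper bound for $\kappa_e\lambda^t$, followed by the bound for
$\nu$ in parentheses. In the cases marked with a dash, and whenever $t\ge5$,
the bound for $\nu$ is negative, so these cases do not occur.
\[
\begin{array}{c|ccccc}
 &e=0&e=1&e=2&e=3&e=4\\ \hline
 t=1&3.28\ (14)&1.77\ (16)&1.41\ (18)&1.10\ (20)&0.91\ (22)\\
 t=2&2.93\ (2)&2.22\ (5)&2.31\ (8)&2.25\ (11)&2.26\ (14)\\
 t=3&\text{--}&\text{--}&\text{--}&1.69\ (3)&2.78\ (7)\\
 t=4&\text{--}&\text{--}&\text{--}&\text{--}&1.32\ (1)
\end{array}
\]
Thus~\eqref{eq:upper} gives $[G_0:X]<1551\cdot3.3<5125$, contrary
to~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:205}]
Suppose that $\chi(B_{205})=205$. Proposition~\ref{prop:linear} gives a
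linear pattern $(D,\eta)$, whose blocks are the fibers of a homomorphism $v$.
If the blocks have size $41$, Lemmas~\ref{lem:extension} and~\ref{lem:41}
extend $\eta$ to $y:G\to\mu_{41}$. Then $(v,y)$ is a logarithm with values in
$\Z_5\times\mu_{41}\cong\Z_{205}$, and there is no such logarithm. If the
blocks have size $5$, Lemmas~\ref{lem:extension} and~\ref{lem:5} extend
$\eta$ to $y:G\to\mu_{125}$. Then $y$ maps each block bijectively onto a
coset of $\mu_5$, which Computation~\ref{comp:search} rules out.

Hence $\chi(B_{205})\ge206$. Lemma~\ref{lem:log} and the weights for $206$ in
Appendix~\ref{app:weights} give $\chi(B_{205})\le\chi(B_{206})=206$.
\end{proof}

\section{The coloring at 208}\label{sec:208}

\begin{proposition}\label{prop:208}
We have $\chi(B_{208})=208$.
\end{proposition}
\begin{proof}
Let $h:G\to\Z_{104}\times\Z_2$ be given by the weights in
Appendix~\ref{app:weights}. Since $h(2)=(1,0)$, the members
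$m,2m,4m,\ldots$ of $[208]$ with odd part $m$ fill a run of consecutive
places in one of the two copies of $\Z_{104}$. We name each run by $m$, omit
the primes above $104$, and write $*$ for an unused place. Starting at
$(0,0)$, the first copy reads
\begin{quote}\small\raggedright
1, 49, 115, 81, 13, 29, 15, 53, 169, 99, 95, 43, 195, 97, 189, 71, 177, 31,
121, 69, 35, 153, 37, 67, 9, $*$, 47, 57, 187, 89, 117, $*$, 161, 11, 135,
41, $*$, 21, 143, 25, 133, 183, $*$, 165, 17, 101.
\end{quote}
Starting at $(2,1)$, the second reads
\begin{quote}\small\raggedright
$*$, 159, 7, $*$, 129, 103, $*$, 61, 55, 91, 93, 205, 203, 207, $*$, 105, 73,
$*$, 111, 125, $*$, 201, $*$, 27, $*$, 85, 141, 79, 171, 5, $*$, 33, 83, $*$,
123, 65, $*$, 63, 145, 59, 75, $*$, 23, $*$, 51, $*$, 77, 3, 155, 147, 19,
175, 39, 185, $*$, 87, 119, 45.
\end{quote}
No two runs overlap, so Lemma~\ref{lem:log} applies.
\end{proof}

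\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements at $205$, $208$ and $211$ are Theorem~\ref{thm:205},
Proposition~\ref{prop:208} and Corollary~\ref{cor:211}. The logarithms
of~\cite{BM} and Lemma~\ref{lem:log} give $\chi(B_n)=n$ for every $n\le204$
other than $195$. The first failure is therefore at $195$ or $205$, and
$195\le\chi(B_{195})\le\chi(B_{196})=196$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}
Starting from~\eqref{eq:tiling}, the proof of Proposition~\ref{prop:linear}
uses only that the tile has $pq$ elements, contains the identity and
generates $G$. Conversely, a linear $\ell$-pattern gives a periodic tiling.
Indeed, extend $\eta$ to a character $y$ of finite order by
Lemma~\ref{lem:extension}. Then the indicator of
\[
 \{x\in\ker v:0\le\arg y(x)<2\pi/\ell\}
\]
is a periodic solution of~\eqref{eq:tiling}. After the usual restriction to
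the subgroup generated by the tile~\cite[Lemmas~2.2 and~2.3]{TZ}, it follows
that every translational tile of $\Z^d$ whose size is a product of two
distinct primes has a periodic tiling. Tan and Zhang~\cite{TZ} proved this
when one of the primes is $2$, and list the case of two odd primes as
unresolved.

The same construction turns any pair $(v,y)$ as in
Computation~\ref{comp:search} into a $205$-coloring: color $x$ by $v(x)$ and
$\lfloor5\arg y(x)/2\pi\rfloor$. So every proof of Theorem~\ref{thm:205}
must in some way exclude these pairs. Can one show by hand that the group
$G/D$ in Lemma~\ref{lem:5} has no element of order $5$? That would leave the
computations of~\cite{BM} as the only input. The values of $\chi(B_{195})$
and $\chi(B_{211})$ also remain undetermined. For the former, one would like
an analogue of Proposition~\ref{prop:linear} for three primes.

\appendix
\section{Weights for the upper bounds}\label{app:weights}
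The table lists the values at the primes $r\le103$ of homomorphisms $h_{206}$,
$h_{208}$ and $h_{213}$ into $\Z_{206}$, $\Z_{104}\times\Z_2$ and $\Z_{213}$.
They are taken from~\cite[Tables~1 and~2]{WW}. By Lemma~\ref{lem:log}, the
values at larger primes need not be specified.

\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rrrr@{\hspace{16pt}}rrrr@{\hspace{16pt}}rrrr}
\toprule
$r$&$h_{206}$&$h_{208}$&$h_{213}$&$r$&$h_{206}$&$h_{208}$&$h_{213}$&
$r$&$h_{206}$&$h_{208}$&$h_{213}$\\
\midrule
2&1&$(1,0)$&1&29&75&$(19,0)$&36&67&193&$(56,0)$&87\\
3&10&$(81,1)$&122&31&117&$(43,0)$&167&71&25&$(40,0)$&192\\
5&68&$(45,1)$&140&37&99&$(53,0)$&72&73&55&$(27,1)$&64\\
7&121&$(4,1)$&81&41&155&$(81,0)$&114&79&60&$(42,1)$&78\\
11&93&$(75,0)$&11&43&64&$(33,0)$&24&83&82&$(55,1)$&98\\
13&42&$(14,0)$&55&47&148&$(64,0)$&186&89&106&$(70,0)$&102\\
17&47&$(98,0)$&118&53&18&$(26,0)$&200&97&129&$(37,0)$&105\\
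19&172&$(90,1)$&180&59&144&$(65,1)$&39&101&152&$(102,0)$&165\\
23&177&$(70,1)$&16&61&159&$(14,1)$&53&103&197&$(11,1)$&184\\
\bottomrule
\end{tabular}
\end{center}

On the members of $[206]$ other than the $19$ primes above $103$, the map
$h_{206}$ takes each residue once, except for
\begin{quote}\small\raggedright
27, 29, 33, 63, 91, 102, 108, 112, 126, 166, 170, 176, 181, 184, 195, 200,
201, 202, 205.
\end{quote}
On the members of $[213]$ other than the $20$ primes above $103$, the map
$h_{213}$ takes each residue once, except for
\begin{quote}\small\raggedright
20, 30, 44, 61, 75, 91, 96, 100, 111, 132, 147, 150, 157, 160, 170, 174, 197,
198, 208, 210.
\end{quote}

\begin{thebibliography}{99}

\bibitem{BS}
R. Balasubramanian and K. Soundararajan,
\emph{On a conjecture of R.~L. Graham},
Acta Arithmetica \textbf{75} (1996), 1--38.

\bibitem{BM}
S.~R. Blackburn and J.~F. McKee,
\emph{Constructing $k$-radius sequences},
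Mathematics of Computation \textbf{81} (2012), 2439--2459. arXiv:1006.5812.

\bibitem{Bosek}
B. Bosek, M. D\k{e}bski, J. Grytczuk, J. Sok\'o\l{},
M. \'Sleszy\'nska-Nowak, and W. \.Zelazny,
\emph{Graph coloring and Graham's greatest common divisor problem},
Discrete Mathematics \textbf{341} (2018), 781--785.

\bibitem{deBruijn}
N.~G. de Bruijn,
\emph{On the factorization of cyclic groups},
Indagationes Mathematicae \textbf{15} (1953), 370--377.

\bibitem{CCP}
A.~E. Caicedo, T.~A.~C. Chartier, and P.~P. Pach,
\emph{Coloring the $n$-smooth numbers with $n$ colors},
Electronic Journal of Combinatorics \textbf{28} (2021), Paper~P1.34.

\bibitem{FP}
R.~W. Forcade and A.~D. Pollington,
\emph{What is special about 195? Groups, $n$th power maps and a problem of Graham},
in \emph{Number Theory (Banff, AB, 1988)}, de Gruyter, Berlin, 1990, 147--155.

\bibitem{Gryt}
J. Grytczuk,
\emph{From the 1-2-3 conjecture to the Riemann hypothesis},
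European Journal of Combinatorics \textbf{91} (2021), 103213.

\bibitem{HK}
P. Horak and D. Kim,
\emph{Algebraic method in tilings}, arXiv:1603.00051 (2016).

\bibitem{LL}
T.~Y. Lam and K.~H. Leung,
\emph{On vanishing sums of roots of unity},
Journal of Algebra \textbf{224} (2000), 91--109.

\bibitem{Szegedy}
M. Szegedy,
\emph{Algorithms to tile the infinite grid with finite clusters},
Proceedings of the 39th Annual Symposium on Foundations of Computer Science,
IEEE, 1998, 137--147.

\bibitem{TZ}
H. Tan and Y. Zhang,
\emph{Periodic tilings of cardinality twice a prime or nine in arbitrary dimension},
arXiv:2609.26576 (2026).

\bibitem{TV}
T. Tao and V.~H. Vu,
\emph{Additive Combinatorics},
Cambridge Studies in Advanced Mathematics 105, Cambridge University Press, 2006.

\bibitem{Tijdeman}
R. Tijdeman,
\emph{Decomposition of the integers as a direct sum of two subsets},
in \emph{Number Theory (Paris, 1992--1993)}, Cambridge University Press, 1995,
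261--276.

\bibitem{WW}
L. Wang and R. Wang,
\emph{Obstructions to coloring arithmetic graphs}, arXiv:2609.15081 (2026).

\end{thebibliography}
\end{document}
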